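# A short proof of Simon's necktie theorem for Mittag-Leffler functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** T. Simon determined the parameters for which a certain differential-difference operator turns $E_{\alpha,\beta}(x^\alpha)$ into a completely monotonic function, or into the negative of one. For $0<\alpha<1$ they form the "necktie" $\beta\ge\max(\alpha,1-\alpha)$ or $\beta\le\min(\alpha,1-\alpha)$. We give a short, self-contained proof of the full theorem and of its companion on subtracting the exponential term. Both halves of the necktie come from one integration by parts: they are the two cases in which $\beta-\alpha u-(1-\alpha)(1-u)$ keeps its sign for $0\le u\le 1$.

## 1. Introduction

A smooth function $h$ on $(0,\infty)$ is *completely monotonic* (CM) if $(-1)^nh^{(n)}\ge0$ for all $n\ge0$. By Bernstein's theorem, this means that $h$ is the Laplace transform of a positive measure on $[0,\infty)$.

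Let $\alpha,\beta>0$ and $E_{\alpha,\beta}(z)=\sum_{n\ge0}z^n/\Gamma(\alpha n+\beta)$. Omitting $\alpha$ from the notation, put
$$
F_\beta(x)=E_{\alpha,\beta}(x^\alpha),\qquad
\mathcal L_\beta h(x)=h'(x)+\frac{\beta-1}{x}\bigl(h(x)-h(0)\bigr),\qquad
D_\beta=\mathcal L_\beta F_\beta-F_\beta .
$$
With the convention $1/\Gamma(0)=0$, we have
$$
F_\beta(x)=\sum_{n\ge0}\frac{x^{\alpha n}}{\Gamma(\alpha n+\beta)},\qquad
\mathcal L_\beta F_\beta(x)=\sum_{n\ge1}\frac{x^{\alpha n-1}}{\Gamma(\alpha n-1+\beta)}. \tag{1}
$$
The following are the two main theorems of Simon [1].

**Theorem A.** *Let $\alpha\ne1$.*

*(a) $D_\beta$ is CM if and only if $\alpha<1$ and $\beta\ge\max(\alpha,1-\alpha)$.*

*(b) $-D_\beta$ is CM if and only if either $1<\alpha\le2$ and $\beta\ge1$, or $\alpha<1$ and $\beta\le\min(\alpha,1-\alpha)$.*

**Theorem B.** *Let either $0<\alpha\le1$ and $\varepsilon=1$, or $1\le\alpha\le2$ and $\varepsilon=-1$. Then $\varepsilon\,(e^x/\alpha-F_1)$ is CM. For $\beta>1$, so are $\varepsilon\,(P_\beta-F_\beta)$ and $\varepsilon\,(\mathcal L_\beta F_\beta-P_\beta)$, where*
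$$
P_\beta(x)=\frac{x^{1-\beta}e^x}{\alpha\,\Gamma(\beta-1)}\int_0^x t^{\beta-2}e^{-t}\,dt .
$$

### Previous work

Pollard [3] proved that $E_{\alpha,1}(-x)$ is CM for $\alpha\le1$. Schneider [4] proved that $E_{\alpha,\beta}(-x)$ is CM exactly when $\alpha\le1$ and $\beta\ge\alpha$; see also Miller and Samko [5]. The complete monotonicity of $\pm D_1$ goes back to [2]. Alzer and Kwong [6] extended part of Theorem B: for $a,b\in(0,1]$, the function $bE_{b,1}(x^b)-aE_{a,1}(x^a)$ is CM if and only if $a\le b$.

The only earlier proof of Theorem A that I know is the one in [1]. Its difficulty lies in the range $0<\alpha,\beta<1$, which is split into four cases.

- Part (a) is proved by factorizing and inverting Mellin transforms. This uses stable, Beta and Gamma laws, and a further law constructed by rational approximation. The cases $\alpha>1/2$ and $\alpha<1/2$ are treated separately, and the second also needs a truncation involving Chebyshev polynomials.
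- Part (b) is reduced to two five-term inequalities, one for $\alpha\le1/2$ and one for $\alpha>1/2$. The arXiv text of [1] omits their proof because of its length.

### What is new

The new ingredient is the two-sided inequality in Section 3 and its short proof. Its lower bound is equivalent to the inequalities whose proof is omitted in [1]. Its upper bound, inserted into the formula that Simon used for part (b), gives part (a) as well. The four cases thus become one, and the Mellin analysis and the probability disappear.

We also obtain the necessary conditions without the asymptotic expansion of $E_{\alpha,\beta}$. Beyond basic real and complex analysis, the proof of Theorems A and B (Sections 2–4) uses only Bernstein's theorem, Euler's Beta integral and Hankel's formula for $1/\Gamma$. Section 5, which is not needed for these theorems, derives a strengthening from the same identity.

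The two formulas of Section 2 are standard and also appear in [1]. We prove both. Using Beta integrals to raise $\beta$ follows [5] and [1]. In Section 3 we borrow two devices from the theory of operator means: writing a quotient of power differences as an average of weighted power means [7], and tracking the argument of a power mean [8, Section 4].

## 2. Two standard formulas, and Theorem B

**The Beta integral.** For $c>0$ let
$$
A_ch(x)=\frac1{\Gamma(c)}\int_0^1(1-v)^{c-1}h(xv)\,dv .
$$
If $h$ is CM and integrable near $0$, then $A_ch$ is finite and is a positive mixture of exponentials $e^{-xvt}$, so it is CM.

For $p>-1$, the operator $A_c$ sends $x^p/\Gamma(p+1)$ to $x^p/\Gamma(p+1+c)$. All exponents in (1) exceed $-1$, and the series converge absolutely. Termwise integration therefore gives
$$
F_\beta=A_{\beta-1}F_1,\qquad \mathcal L_\beta F_\beta=A_{\beta-1}F_1'\qquad(\beta>1). \tag{2}
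$$
Since $(p+\beta)/\Gamma(p+1+\beta)=1/\Gamma(p+\beta)$, it also gives
$$
D_\beta=A_\beta H,\quad\text{where } H=\beta D_1+xD_1'\qquad(\beta>0). \tag{3}
$$
By (1), the functions $F_1$, $F_1'$ and $H$ are integrable near $0$.

**Hankel's integral.** Put $R(x)=e^x/\alpha-F_1(x)$. We claim that for $0<\alpha<2$, with $w=t^\alpha e^{-i\pi\alpha}$,
$$
R(x)=\int_0^\infty e^{-xt}g(t)\,dt,\qquad
g(t)=\frac1{\pi t}\operatorname{Im}\frac1{w-1}
=\frac{t^{\alpha-1}\sin\pi\alpha}{\pi\,(t^{2\alpha}-2t^\alpha\cos\pi\alpha+1)}. \tag{4}
$$
Let $\mathcal H$ come from infinity along $\arg s=-\pi$, follow the circle $|s|=2$ counterclockwise, and return along $\arg s=\pi$. Hankel's formula states that $x^p/\Gamma(p+1)=\frac1{2\pi i}\int_{\mathcal H}e^{xs}s^{-p-1}\,ds$. Summing the geometric series over $p=\alpha n$ gives
$$
F_1(x)=\frac1{2\pi i}\int_{\mathcal H}e^{xs}\,\frac{s^{\alpha-1}}{s^\alpha-1}\,ds .
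$$
Now shrink the circle to the origin. As $\alpha<2$, the only pole with $|\arg s|\le\pi$ is $s=1$, and its residue is $e^x/\alpha$. A small circle of radius $r$ contributes $O(r^\alpha)$. At $s=te^{-i\pi}$ the fraction equals $-w/(t(w-1))$, whose imaginary part is $-\pi g(t)$. At $s=te^{i\pi}$ it takes the conjugate value. The two rays therefore contribute $-\int_0^\infty e^{-xt}g(t)\,dt$, which proves (4).

**Proof of Theorem B.** The function $\varepsilon R$ is CM. This follows from (4) if $\alpha<2$, and from $R=e^x/2-\cosh x=-e^{-x}/2$ if $\alpha=2$. Hence $-\varepsilon R'=\varepsilon(F_1'-e^x/\alpha)$ is CM too.

For $\beta>1$, the substitution $t=x(1-v)$ shows that $A_{\beta-1}(e^x/\alpha)=P_\beta$. By (2), applying $A_{\beta-1}$ to $\varepsilon R$ and $-\varepsilon R'$ gives $\varepsilon(P_\beta-F_\beta)$ and $\varepsilon(\mathcal L_\beta F_\beta-P_\beta)$. So these are CM. ∎

Adding these last two functions, or using $D_1=R-R'$ when $\beta=1$, we find that
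$$
\varepsilon D_\beta\ \text{ is CM whenever }\ 0<\alpha\le2\ \text{ and }\ \beta\ge1. \tag{5}
$$
This contains the "if" part of Theorem A for $\alpha>1$.

## 3. The necktie

Let $0<\alpha<1$. From $D_1=R-R'$ and (4),
$$
D_1(x)=\int_0^\infty e^{-xt}f(t)\,dt,\qquad f(t)=(1+t)\,g(t).
$$

**Lemma.** *For all $t>0$,*
$$
\min(\alpha,1-\alpha)\,f(t)\ \le\ \bigl(tf(t)\bigr)'\ \le\ \max(\alpha,1-\alpha)\,f(t).
$$

*Proof.* Keep $w=t^\alpha e^{-i\pi\alpha}$. For $0\le u\le1$ put
$$
L=1-u+uw,\qquad K=\frac{1-\alpha}{\alpha}\,L^{-1/\alpha},\qquad \ell(u)=\alpha u+(1-\alpha)(1-u),
$$
using the principal power. The point $L$ lies on the segment from $1$ to $w$, so $L\neq0$ and $-\pi\alpha\le\arg L\le0$. Hence $K$ is smooth in $(t,u)$, and
$$
\operatorname{Im}K\ge0 .
$$
Direct integration gives
$$
\int_0^1K\,du=\frac{1-w^{1-1/\alpha}}{w-1}. \tag{6}
$$
Next, $t\,\partial_tL=\alpha uw$ and $u\,\partial_uL=L-1$, so
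$$
\partial_t(tK)=K-\frac{uwK}{L}=\frac{(1-u)K}{L},
$$
$$
\alpha\,\partial_u\bigl(u(1-u)K\bigr)=\alpha(1-2u)K-\frac{(1-u)(L-1)K}{L}=\frac{(1-u)K}{L}-\ell(u)K .
$$
The second line integrates to zero over $0\le u\le1$. Therefore
$$
\frac{d}{dt}\Bigl(t\int_0^1K\,du\Bigr)=\int_0^1\ell(u)\,K\,du. \tag{7}
$$
Since $w^{-1/\alpha}=-1/t$, the right side of (6) equals $\dfrac1t+\dfrac{1+t}{t\,(w-1)}$. By (4), its imaginary part is $\pi f(t)$. Taking imaginary parts in (6) and (7), we get
$$
\pi f=\int_0^1\operatorname{Im}K\,du,\qquad \pi\,(tf)'=\int_0^1\ell(u)\operatorname{Im}K\,du .
$$
The lemma follows, because $\operatorname{Im}K\ge0$ and $\ell(u)$ lies between $\alpha$ and $1-\alpha$. ∎

**Proof of the "if" parts of Theorem A for $\alpha<1$.** The function $tf(t)$ vanishes at $0$ and grows at most polynomially. Integrating $xD_1'(x)=-\int_0^\infty xe^{-xt}\,tf(t)\,dt$ by parts, we obtain
$$
H(x)=\beta D_1(x)+xD_1'(x)=\int_0^\infty e^{-xt}\,\bigl[\beta f(t)-(tf(t))'\bigr]\,dt .
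$$
By the Lemma, $H$ is CM if $\beta\ge\max(\alpha,1-\alpha)$, and $-H$ is CM if $\beta\le\min(\alpha,1-\alpha)$. By (3), the same holds for $D_\beta$ and $-D_\beta$ respectively. ∎

## 4. The "only if" parts of Theorem A

If $\alpha>1$, then $D_\beta(0+)=-1/\Gamma(\beta)<0$ by (1), so $D_\beta$ is not CM. If $\alpha>2$, then
$$
D_\beta''(x)\sim\frac{(\alpha-1)(\alpha-2)}{\Gamma(\alpha+\beta-1)}\,x^{\alpha-3}>0\qquad(x\to0),
$$
so $-D_\beta$ is not CM either.

Now let $\alpha\le2$, $\alpha\ne1$, and put $G(x)=x^\beta D_{\beta+1}(x)$. By (1), $G$ is integrable near $0$ and $G'(x)=x^{\beta-1}D_\beta(x)$. By (5), $G(x)=O(x^\beta)$ at infinity. We claim that
$$
\Phi(z):=\int_0^\infty e^{-y}G(zy)\,dy=z^\beta\,\frac{z^{\alpha-1}-1}{1-z^\alpha}\qquad(z>0),
$$
where the singularity at $z=1$ is removable. For $z<1$ this follows by integrating (1) termwise. It extends to all $z>0$ by analyticity, since $z\Phi(z)$ is the Laplace transform of $G$ at $1/z$.

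If $D_\beta\ge0$, then $G$ is nondecreasing, and hence so is $\Phi$. If $D_\beta\le0$, both are nonincreasing.

- **Let $\alpha<1$.** Then $\Phi>0$, with $\Phi(z)\sim z^{\beta-(1-\alpha)}$ at $0$ and $\Phi(z)\sim z^{\beta-\alpha}$ at infinity. If $D_\beta\ge0$, both exponents must be nonnegative, so $\beta\ge\max(\alpha,1-\alpha)$. If $D_\beta\le0$, both must be nonpositive, so $\beta\le\min(\alpha,1-\alpha)$.
- **Let $1<\alpha\le2$.** Then $-\Phi>0$ and $-\Phi(z)\sim z^{\beta-1}$ at infinity. If $D_\beta\le0$, then $-\Phi$ is nondecreasing, so $\beta\ge1$.

This completes the proof of Theorem A. ∎

## 5. A complement

Simon [1, §2.3.4] deduced from his Mellin factorizations that even $D_\beta(x^{1/\alpha})$ is CM on the upper half of the necktie. Identity (7) gives this stronger property on both halves. The statement for the lower half is not in [1], and I have not seen it elsewhere.

**Proposition.** *Let $0<\alpha<1$. If $\beta\ge\max(\alpha,1-\alpha)$, then $D_\beta(x^{1/\alpha})$ is CM. If $\beta\le\min(\alpha,1-\alpha)$, then $-D_\beta(x^{1/\alpha})$ is CM.*

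*Proof.* Let $\sigma=1$ in the first case and $\sigma=-1$ in the second, so that $\sigma(\beta-\ell)\ge0$ on $[0,1]$. We must show that $\sigma D_\beta$ is a positive mixture of the functions $e^{-rx^\alpha}$, $r\ge0$. By (3), it suffices to show this for $\sigma H$.

Write $\widehat h$ for the Laplace transform of $h$. Let $t>1$, and define $K$ as before but with $w=t^\alpha$. The proofs of (6) and (7) are unchanged. Termwise integration of (1), followed by (6) and (7), gives
$$
\widehat D_1(t)=\frac{1-t^{\alpha-1}}{t^\alpha-1}=\int_0^1K\,du,\qquad
\widehat H=\beta\widehat D_1-(t\widehat D_1)'=\int_0^1\bigl(\beta-\ell(u)\bigr)K\,du .
$$
There is a random variable $Z>0$ with $\mathbb E\,e^{-sZ}=e^{-s^\alpha}$ for all $s\ge0$ [9, XIII.6]. For $0<u<1$ put
$$
\kappa_u(x)=\mathbb E\left[\frac1{u^{1/\alpha}Z}\exp\left(-\frac{(1-u)\,x^\alpha}{uZ^\alpha}\right)\right].
$$
Tonelli's theorem and the substitution $x=u^{1/\alpha}Zy$ give
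$$
\widehat\kappa_u(t)=\int_0^\infty e^{-(1-u+ut^\alpha)y^\alpha}\,dy=\frac{\Gamma(1/\alpha)}{1-\alpha}\,K .
$$
By Tonelli's theorem and the uniqueness of Laplace transforms, for almost every $x>0$,
$$
\sigma H(x)=\frac{1-\alpha}{\Gamma(1/\alpha)}\int_0^1\sigma\bigl(\beta-\ell(u)\bigr)\,\kappa_u(x)\,du .
$$
The right side is a positive mixture of the functions $e^{-rx^\alpha}$. Being finite almost everywhere, it is finite and continuous on $(0,\infty)$. So the equality holds for every $x>0$. ∎
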